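\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{que}[thm]{Question}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Universally Observable Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flow is universally observable if every non-constant continuous function distinguishes its forward trajectories. We prove that a minimal flow without periodic orbits, on a finite dimensional compact metric space, has a universally observable time change if and only if its topological entropy is zero. This characterizes the closed manifolds that carry such flows. We also construct smooth examples on every closed connected manifold with a free action of $\T^2$, and real analytic examples on every torus of dimension at least two, improving on the continuous example of DeStefano and Hall.
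\end{abstract}

\section{Introduction}

Let $\phi$ be a continuous flow on a compact metric space $(X,\dist)$, and think of a continuous function $f\colon X\to\R$ as a sensor. An initial state $x$ produces the signal $f(\phi_tx)$, $t\geq0$. If different states always produce different signals we say that $f$ \emph{observes} $\phi$. The theorems of Aeyels \cite{Ae} and Takens \cite{Ta}, and their topological counterparts \cite{Ne,Gu}, show that for large classes of finite dimensional systems most sensors have this property. A flow is called \emph{universally observable} if every non-constant sensor has it. Such a flow is \emph{prime}, that is, it has no factors other than itself and a point \cite{FKS,KN}.

McMahon \cite{Mc} found that certain horocycle flows in dimension three are universally observable. Byrnes, Dayawansa and Martin \cite{BDM} considered the problem of determining the manifolds that carry a universally observable flow. They obtained necessary conditions: on a closed manifold the flow must be minimal, and so the Euler characteristic must vanish. Later, DeStefano and Hall \cite{DH} constructed a continuous example on the two-torus. This leaves the classification problem of \cite{BDM}, and the question of whether the torus carries a smooth example. To our knowledge both have remained open.

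In this paper we answer the second question and give a necessary and sufficient condition for the first. Theorem \ref{thmTime} states that a minimal flow without periodic orbits, on a space of finite dimension, has a universally observable time change exactly when its entropy is zero, and that a generic time change will then do. In Corollary \ref{corManifolds} we deduce that a closed manifold of dimension at least two carries a universally observable flow if and only if it carries a minimal flow of zero entropy.

These time changes are only continuous, and in general they cannot be smooth (Remark \ref{rmkDioph}). In Theorem \ref{thmSmooth} we obtain $C^\infty$ volume preserving examples on every closed connected manifold with a free action of $\T^2$, and real analytic ones on $\T^d$ for all $d\geq2$. Thus smooth examples exist on $\T^2\times N$ for any closed connected manifold $N$, and on simply connected manifolds such as $S^3\times S^3$.

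Both theorems are derived from a criterion proved in \S\ref{secClock}. We ask that each pair of points either is sheared in the direction of the flow, or lies close to an orbit segment along which a time difference can be measured. Pairs of the first kind are distinguished by a given sensor because of the shear. Pairs of the second kind are handled by choosing, among those that the sensor fails to distinguish, one with the largest time difference. The criterion is verified in \S\ref{secTime} by a random construction and in \S\ref{secSmooth} by approximation with periodic flows.

\section{Universal observability}\label{secUO}

In this section we state the two main theorems and their consequences. All flows are continuous and fixed points count as periodic orbits. A flow on a compact space is \emph{minimal} if every forward orbit is dense. By \emph{entropy} we mean the topological entropy of the time-one map, and by \emph{dimension} the covering dimension.

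\begin{df}
A flow $\phi$ on $X$ is \emph{universally observable} if for every non-constant continuous $f\colon X\to\R$ and all $x\neq y$ there is $t\geq0$ such that $f(\phi_tx)\neq f(\phi_ty)$.
\end{df}

We begin with two necessary conditions. The first one goes back to \cite{BDM}.

\begin{prop}\label{propNec}
A universally observable flow $\phi$ on a compact connected metric space with more than one point is minimal and has zero entropy.
\end{prop}

\begin{proof}
If $A\neq X$ is closed and forward invariant then $\dist(\cdot,A)$ does not distinguish the points of $A$, so $A$ has at most one point. Hence there is at most one fixed point, and all other forward orbits are dense. Suppose that $p$ is fixed, and take a closed ball $B\neq X$ centered at $p$. A dense orbit contains segments that start in $\partial B$, stay in $B$ and end arbitrarily close to $p$. Their durations tend to infinity. A limit of their initial points is different from $p$ and has its forward orbit in $B$, a contradiction. Thus $\phi$ is minimal.

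If there is a periodic orbit then it equals $X$ and the entropy is zero. Assume that there is none and that the entropy is positive. By \cite{BHR}, a homeomorphism of positive entropy has two distinct forward asymptotic points. So there are $x\neq y$ with $\dist(\phi_tx,\phi_ty)\to0$ as $t\to+\infty$. They lie on different orbits, since otherwise any limit point of $\phi_tx$ would be periodic. Identifying $\phi_tx$ with $\phi_ty$ for each $t\geq0$ gives a closed equivalence relation whose classes have at most two points. The quotient is a compact Hausdorff space with more than one point. A non-constant continuous function on it yields a sensor that does not distinguish $x$ from $y$.
\end{proof}

Let $C^+(X)$ be the space of positive continuous functions with the uniform topology. The \emph{time change} of $\phi$ with speed $c\in C^+(X)$ is the flow $\phi^c$ given by
$$\phi^c_tx=\phi_sx,\qquad\text{where}\quad t=\int_0^s\frac{dr}{c(\phi_rx)}.$$
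It has the same oriented orbits as $\phi$, and $(\phi^c)^b=\phi^{cb}$. For a flow without fixed points, having zero entropy is invariant under time changes \cite{Oh}.

\begin{thm}\label{thmTime}
Let $\phi$ be a minimal flow without periodic orbits on a compact metric space $X$ of finite dimension. The following statements are equivalent:
\begin{enumerate}
\item $\phi$ has zero entropy,
\item $\phi^c$ is universally observable for all $c$ in a residual subset of $C^+(X)$,
\item $\phi^c$ is universally observable for some $c\in C^+(X)$.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{secTime}.

\begin{cor}\label{corManifolds}
A closed connected manifold of dimension at least two carries a universally observable flow if and only if it carries a minimal flow of zero entropy.
\end{cor}

\begin{proof}
A minimal flow on such a manifold has no periodic orbit. Apply Proposition \ref{propNec} and Theorem \ref{thmTime}.
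\end{proof}

\begin{rmk}\label{rmkDioph}
Theorem \ref{thmTime} fails for smooth speeds. A smooth time change of a Diophantine linear flow on $\T^2$ is conjugate to a linear flow \cite{Ko}, and a linear flow is not observed by $\cos2\pi x_1$.
\end{rmk}

To get smooth examples we let the orbits vary too. Let $M$ be a closed connected manifold with a smooth free action $(a,u)\mapsto a\cdot u$ of $\T^2=\R^2/\Z^2$. Fix an invariant Riemannian metric, with volume $\mu$. For $w\in\R^2$ let $V_w$ be the vector field of the flow $L^w_tu=(tw)\cdot u$. We consider two settings.
\begin{itemize}
\item In the \emph{smooth setting}, $\G$ is the group of $C^\infty$ diffeomorphisms preserving $\mu$, and vector fields have the $C^\infty$ topology.
\item In the \emph{analytic setting}, $M=\T^d$ with $d\geq2$, and $\T^2$ translates the first two coordinates. The group $\G$ consists of the volume preserving diffeomorphisms $H$ such that the lifts of $H$ and $H^{-1}$ extend to entire maps of $\C^d$. We use vector fields with entire extensions, and uniform convergence on compact subsets of $\C^d$.
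\end{itemize}
In each setting let $\A$ be the closure of $\{H_*V_w:H\in\G,\ w\in\R^2\}$. It is a Baire space, being closed in a Fr\'echet space, and its elements are divergence free.

\begin{thm}\label{thmSmooth}
In both settings, the vector fields whose flow is universally observable form a residual subset of $\A$.
\end{thm}

The proof is given in \S\ref{secSmooth}.

\begin{cor}
Every torus of dimension at least two carries a real analytic, volume preserving, universally observable flow. There are $C^\infty$ flows of this kind on $\T^2\times N$ for every closed connected manifold $N$, on every product of two odd dimensional spheres, and on every compact connected Lie group of rank at least two.
\end{cor}

Corollary \ref{corManifolds} does not decide which manifolds have minimal flows, and in the smooth category our condition is only sufficient. This suggests the following problem.

\begin{que}
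Does every closed manifold of dimension at least two with a smooth minimal flow of zero entropy carry a smooth universally observable flow?
\end{que}

\section{Sheared pairs and clocks}\label{secClock}

In this section $\phi$ is a flow on a compact metric space $X$, and $\epsilon>0$. The space of flows has the topology of uniform convergence on bounded time intervals. The idea of proving primeness by producing two related points on one orbit comes from \cite{FKS}. Shearing in the flow direction is a classical tool for time changes and horocycle flows, see \cite{Ra}.

\begin{df}
A pair $(x,y)$ is \emph{$\epsilon$-sheared} if there are $x',y'\in X$ such that for each $r\in[0,1]$ some $t\geq0$ satisfies
$$\dist(\phi_tx,x')<\epsilon\qquad\text{and}\qquad\dist(\phi_ty,\phi_ry')<\epsilon.$$
\end{df}

Given $Z\subseteq X\times X\times\R$, we call $t$ a \emph{reading} of $(x,y)$ if $(x,y,t)\in Z$.

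\begin{df}
A compact set $Z\subseteq X\times X\times\R$ is an \emph{$\epsilon$-clock} for $\phi$ if:
\begin{enumerate}
\item[(C1)] $0$ is a reading of $(x,x)$ for all $x$;
\item[(C2)] if $t,t',t''$ are readings of $(x,y)$, $(y,z)$, $(x,z)$, respectively, then $|t+t'-t''|\leq\epsilon$;
\item[(C3)] if $t\in[-1,1]$ is a reading of $(x,y)$ then $\dist(\phi_tx,y)<\epsilon$;
\item[(C4)] every pair is $\epsilon$-sheared or lies in the interior of the set of pairs that have a reading.
\end{enumerate}
\end{df}

\begin{lem}\label{lemOpen}
For a compact $K\subseteq X\times X$, the flows for which all pairs of $K$ are $\epsilon$-sheared form an open set. For a compact $Z$, the flows satisfying {\rm(C3)} form an open set. Consequently, the flows that have an $\epsilon$-clock form an open set.
\end{lem}

\begin{proof}
By compactness of $[0,1]$, finitely many times $t$ suffice to show that a pair is $\epsilon$-sheared. So this condition is open in the pair and the flow jointly, which gives the first claim. The second is clear, as the inequality in (C3) is strict. For the third, let $K$ be the complement of the interior mentioned in (C4).
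\end{proof}

\begin{prop}\label{propCriterion}
A minimal flow that has an $\epsilon$-clock for every $\epsilon>0$ is universally observable.
\end{prop}

\begin{proof}
Let $f$ be continuous and non-constant, and put
$$R=\{(x,y):f(\phi_tx)=f(\phi_ty)\text{ for all }t\geq0\}.$$
This is a closed equivalence relation, invariant under $\phi_t\times\phi_t$ for $t\geq0$. We must show that it is the diagonal. If $(x,\phi_\tau x)\in R$ then $f\circ\phi_\tau=f$, by minimality. Since $f$ is not constant, we conclude:
\begin{itemize}
\item[$(*)$] there is no $s>0$ such that, for each $\tau\in(0,s)$, $R$ contains a pair of the form $(x,\phi_\tau x)$.
\end{itemize}

Suppose that $R$ contains $\epsilon$-sheared pairs for arbitrarily small $\epsilon$. Taking limits we get $x',y'$ with $(x',\phi_ry')\in R$ for all $r\in[0,1]$. Then $(y',\phi_ry')\in R$ for these $r$, against $(*)$. Hence, for small $\epsilon$, every pair of $R$ has a reading in an $\epsilon$-clock $Z_\epsilon$. By (C1) and (C2), two readings of one pair differ by at most $\epsilon$.

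Let $m_\epsilon\geq0$ be the largest reading of a pair of $R$, attained at $(x,y)$. By minimality there are $t_n\geq0$ such that $\phi_{t_n}x\to y$. Passing to a subsequence, $\phi_{t_n}y\to z$, and some readings $s_n$ of $(\phi_{t_n}x,\phi_{t_n}y)$ converge to a reading $s$ of $(y,z)$. The pairs $(y,z)$ and $(x,z)$ are in $R$. By (C2) and maximality, $m_\epsilon+s\leq m_\epsilon+\epsilon$. So $s_n<2\epsilon$ for large $n$.

Now let $2\epsilon\leq\tau\leq m_\epsilon$. Consider the times $t\geq0$ at which $(\phi_tx,\phi_ty)$ has a reading $\geq\tau$, and those at which it has a reading $\leq\tau$. These two closed non-empty sets cover $[0,\infty)$, so they meet. Therefore some pair of $R$ has a reading in $[\tau-\epsilon,\tau]$.

If $m=\limsup_{\epsilon\to0}m_\epsilon$ were positive, we could do this for any fixed $\tau<\min\{1,m\}$, $\tau>0$, along a sequence $\epsilon\to0$. By (C3) we would obtain in the limit a pair of $R$ of the form $(x,\phi_\tau x)$, against $(*)$. Thus $m_\epsilon\to0$.

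Finally, let $(x,y)\in R$, and let $t,t'$ be readings of $(x,y)$ and $(y,x)$. Both are at most $m_\epsilon$, and $t+t'\geq-\epsilon$. Hence $|t|\leq m_\epsilon+\epsilon$. Letting $\epsilon\to0$ in (C3) gives $x=y$.
\end{proof}

\section{Proof of Theorem \ref{thmTime}}\label{secTime}

The main step is Lemma \ref{lemRandom}, where a slowly varying function is chosen at random along long orbit segments. The probability of failure for a given pair is exponentially small, while zero entropy leaves only subexponentially many pairs to consider. This is a random coding argument. Zero entropy plays a similar role in the doubly minimal models of Weiss \cite{We}.

Finite dimension enters through the long thin covers of Bartels, L\"uck and Reich \cite{BLR} and of Kasprowski and R\"uping \cite{KR}. We need the following form, which is the finiteness of the tube dimension in \cite[\S\S7--8]{HSWW}. There each $U$ lies in a flow box, and $\tau_U$ is the time coordinate of the box.

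\begin{thm}\label{thmCovers}
Let $\psi$ be a flow without periodic orbits on a compact metric space $X$ of finite dimension. There is $m\in\N$ such that for every $N>0$ there is a finite open cover $\mathcal U$ of $X$ satisfying:
\begin{enumerate}
\item each point belongs to at most $m$ members of $\mathcal U$;
\item each segment $\psi_{[-N,N]}x$ is contained in a member of $\mathcal U$;
\item each $U\in\mathcal U$ carries a continuous function $\tau_U\colon U\to\R$ such that $\tau_U(\psi_tx)=\tau_U(x)+t$ whenever $\psi_{[0,t]}x\subseteq U$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lemMarker}
With $\psi$ and $m$ as above, for every $N>0$ there is a closed set $\Sigma\subseteq X$ that meets every orbit segment of duration $N$, and has at most $6m$ points on every orbit segment of duration $5N$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thmCovers} with $6N$. The open sets $\{x:\psi_{[-6N,6N]}x\subseteq U\}$ cover $X$. Shrink them to closed sets $F_U$ that still cover $X$, and let $\Sigma$ be the union of the compact sets
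$$\Sigma_U=\{\psi_tx:x\in F_U,\ 0\leq t\leq N,\ \tau_U(x)+t\in N\Z\}.$$
Every segment $\psi_{[0,N]}x$ meets $\Sigma$. A segment of duration $5N$ that meets $\Sigma_U$ is contained in $U$, so this happens for at most $m$ sets $U$. As $\tau_U(\Sigma_U)\subseteq N\Z$, the segment has at most $6$ points in each $\Sigma_U$.
\end{proof}

We write $\theta'$ for the derivative of a function $\theta$ along $\psi$.

\begin{lem}\label{lemRandom}
Let $\psi$ be a flow of zero entropy, without periodic orbits, on a compact metric space $X$ of dimension $d<\infty$. For every $\kappa>0$ there is $L>0$ with the following property. Given $\eta,\delta>0$ and an integer $J\geq1$, there is a continuous $\theta\colon X\to[0,1]$, with $\theta'$ continuous and $|\theta'|\leq\kappa$, such that if
\begin{equation}\label{eqApart}
\dist(\psi_su,v)\geq\eta\quad\text{for all }|s|\leq L,
\end{equation}
then there are $u',v'\in X$ such that for each $r\in\{0,\frac1J,\dots,1\}$ some $t\geq0$ satisfies
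$$\dist(\psi_tu,u')<\delta,\quad\dist(\psi_tv,v')<\delta,\quad\theta(\psi_tu)=0,\quad\theta(\psi_tv)=r.$$
\end{lem}

\begin{proof}
Put $B=2+\lceil1/\kappa\rceil$ and $L=B+4$. Take a $\kappa$-Lipschitz function $\beta\colon\R\to[0,1]$ equal to $1$ on $[-2,2]$ and to $0$ outside $(-B,B)$. We may assume $\eta<\delta/2$. Partition $X$ into $Q$ cells of diameter less than $\delta/2$. Let $N>B$ be a large integer, and consider the metric
$$\dist_N(x,y)=\max_{0\leq t\leq2N}\dist(\psi_tx,\psi_ty).$$

{\sc Step 1: Records.} Since the entropy is zero, $X$ has an open cover by $p=e^{o(N)}$ sets of $\dist_N$-diameter less than $\eta$. Shrink it to a closed cover $A_1,\dots,A_p$ in which each point belongs to at most $d+1$ sets. Discard the empty ones and pick $a_i\in A_i$. Let $K_i=A_i\cap\Sigma$, with $\Sigma$ from Lemma \ref{lemMarker}, and put $m_1=6m(d+1)$. For each $u$ there are at most $m_1$ pairs $(i,s)$ with $s\in[-3N,2N]$ and $\psi_su\in K_i$.

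We claim that there are open sets $O_i\supseteq K_i$, of $\dist_N$-diameter less than $\eta$, such that every $u\in X$ has a \emph{record}. By this we mean a set of at most $m_1$ pairs $(i,k)$, with $k\in\Z\cap[-3N,2N]$, satisfying:
\begin{itemize}
\item[(a)] if $\psi_su\in O_i$ and $s\in[-3N,2N]$, then $|s-k|<1$ for some $(i,k)$ in the record;
\item[(b)] for each $(i,k)$ in the record there is $s$ with $|s-k|<1$ and $\psi_su\in O_i$.
\end{itemize}
Indeed, given $u$, the pairs $(i,\lfloor s\rfloor)$ with $\psi_su\in K_i$ and $s\in[-3N,2N]$ satisfy (a) for all points near $u$, provided that the $O_i$ are small enough. Compactness of $X$ gives one choice of the $O_i$ that works for all points. To get (b), delete the unused pairs. Fix a record for each point.

{\sc Step 2: The random function.} Choose continuous $\rho_i\colon X\to[0,1]$ equal to $1$ on $K_i$ and to $0$ outside $O_i$. For $i\leq p$ and integers $h\in[N,2N]$, let $\xi_{i,h}$ be independent random variables, uniformly distributed in $\{0,\frac1J,\dots,1\}$. Define
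$$\theta_0(x)=\max_{i,h}\,\max_{s\in\R}\ \rho_i(\psi_sx)\,\xi_{i,h}\,\beta(-s-h),\qquad\theta(x)=\int_0^1\theta_0(\psi_tx)\,dt.$$
The function $\theta_0$ is continuous, and
\begin{equation}\label{eqTheta}
\theta_0(\psi_tx)=\max_{i,h,s}\ \rho_i(\psi_sx)\,\xi_{i,h}\,\beta(t-s-h)
\end{equation}
is $\kappa$-Lipschitz in $t$. So $\theta'=\theta_0\circ\psi_1-\theta_0$ is continuous and $|\theta'|\leq\kappa$.

{\sc Step 3: Trials.} Let $(u,v)$ satisfy \eqref{eqApart}. Choose $s_0\in[-N,0]$ and $i_0$ with $\psi_{s_0}v\in K_{i_0}$, and put $k_0=\lceil s_0\rceil$. Choose $i_1,i_2$ with $u\in A_{i_1}$ and $v\in A_{i_2}$. The \emph{type} of $(u,v)$ consists of $i_0,i_1,i_2,k_0$ and the records of $u$ and $v$. The number of types is at most
$$p^3(N+1)\bigl(1+p(5N+1)\bigr)^{2m_1}=e^{o(N)}.$$

Each integer $h\in[N,2N]$ defines a \emph{trial}, at time $t_h=k_0+h\in[0,2N]$. We say that $\xi_{i,h'}$ is \emph{involved for $u$} in this trial if $|t_h-k-h'|\leq B+2$ for some $(i,k)$ in the record of $u$, and similarly for $v$. This depends only on the type. For $t\in[t_h,t_h+1]$, a non-zero term in \eqref{eqTheta} has $s\in[-3N,2N]$. So by (a) only the variables involved for $u$ contribute to $\theta(\psi_{t_h}u)$, and the same holds for $v$. With $D=2m_1(2B+5)$, each trial involves at most $D$ variables, and each variable is involved in at most $D$ trials.

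The variable $\xi_{i_0,h}$ is involved for $v$ in the trial $h$. Taking $s=s_0$ in \eqref{eqTheta} gives $\theta_0(\psi_tv)\geq\xi_{i_0,h}$ for $t\in[t_h,t_h+1]$. This variable is not involved for $u$. Otherwise, by (b), $\psi_su\in O_{i_0}$ for some $s$ with $|s-s_0|\leq B+4$. Since $\psi_{s_0}v\in O_{i_0}$ and $0\leq-s_0\leq N$, we would have $\dist(\psi_{s-s_0}u,v)<\eta$, contradicting \eqref{eqApart}.

We say that the trial $h$ has \emph{outcome} $r$ if $\xi_{i_0,h}=r$ and all the other variables involved in it vanish. This has probability at least $q=(J+1)^{-D}$. By the previous paragraphs it implies that
$$\theta(\psi_{t_h}u)=0\qquad\text{and}\qquad\theta(\psi_{t_h}v)=r,$$
for all the pairs $(u,v)$ of the given type.

{\sc Step 4: Counting.} Fix a type. There are cells $P,P'$ such that $\psi_{t_h}a_{i_1}\in P$ and $\psi_{t_h}a_{i_2}\in P'$ for at least $N/Q^2$ trials $h$. Pick $u'\in P$ and $v'\in P'$. In these trials $\psi_{t_h}u$ and $\psi_{t_h}v$ are at distance less than $\delta$ from $u'$ and $v'$. Each trial shares a variable with at most $D^2$ trials, itself included. So we can keep at least $N/(QD)^2$ of them with pairwise disjoint sets of variables, and these are independent.

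The probability that for some type and some $r$ none of the kept trials has outcome $r$ is at most
$$e^{o(N)}(J+1)(1-q)^{N/(QD)^2}.$$
As $J,q,Q,D$ do not depend on $N$, this is less than $1$ for large $N$. Hence some values of the $\xi_{i,h}$ give the required function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTime}]
($2\to3$) follows from Baire's theorem. ($3\to1$) follows from Proposition \ref{propNec} and \cite{Oh}, because the phase space of a minimal flow is connected.

($1\to2$) All time changes of $\phi$ are minimal, and $\phi^c$ depends continuously on $c$. By Lemma \ref{lemOpen} and Proposition \ref{propCriterion}, it suffices to show that for each $\epsilon>0$ the speeds $c$ for which $\phi^c$ has an $\epsilon$-clock are dense. Fix $c$ and let $\psi=\phi^c$, which has zero entropy. We will find $b$ arbitrarily close to $1$ such that $\psi^b$ has an $\epsilon$-clock.

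Let $\kappa<1$ be any positive number so small that
\begin{equation}\label{eqClose}
\dist(\psi^b_tx,\psi_tx)<\epsilon/3\quad\text{whenever }\|b-1\|\leq\kappa,\ |t|\leq1.
\end{equation}
Take $L$ from Lemma \ref{lemRandom}. For $0<\eta_1<\epsilon/3$ put
$$Z=\{(x,y,t):|t|\leq L+1,\ \dist(\psi_tx,y)\leq\eta_1\}.$$
It satisfies (C1). If (C2) failed for arbitrarily small $\eta_1$, we would get a periodic orbit in the limit. So we can fix $\eta_1$ such that (C2) holds. By \eqref{eqClose}, (C3) holds for $\psi^b$ whenever $\|b-1\|\leq\kappa$.

Choose $\eta>0$, $0<\delta<\epsilon$ and $J$ such that, for $r,r'\in[0,1]$,
\begin{align*}
\dist(u,v)<\eta&\ \Longrightarrow\ \dist(\psi_ru,\psi_rv)<\eta_1,\\
\dist(u,v)<\delta,\ |r-r'|\leq1/J&\ \Longrightarrow\ \dist(\psi_ru,\psi_{r'}v)<\epsilon/3.
\end{align*}
Let $\theta$ be given by Lemma \ref{lemRandom}, and put $H(u)=\psi_{\theta(u)}u$. Since $|\theta'|<1$ and $\theta$ is bounded, $H$ is a bijection of each orbit, hence a homeomorphism. The identity $H(\psi_tu)=\psi_{t+\theta(\psi_tu)}u$ shows that
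$$H\psi_tH^{-1}=\psi^b_t,\qquad\text{where}\quad b=1+\theta'\circ H^{-1}.$$
In particular $\|b-1\|\leq\kappa$.

It remains to check (C4) for $\psi^b$ at a pair $(Hu,Hv)$. Suppose first that $\dist(\psi_su,v)<\eta$ for some $|s|\leq L$. This is an open condition, and it implies that $s+\theta(v)-\theta(u)$ is a reading of $(Hu,Hv)$.

Otherwise \eqref{eqApart} holds, and we take $u',v'$ from the lemma. Given $r\in[0,1]$, choose $r'\in\{0,\frac1J,\dots,1\}$ with $|r-r'|\leq1/J$, and let $t$ correspond to $r'$. Then $\psi^b_tHu=\psi_tu$ is within $\delta$ of $u'$. Also $\psi^b_tHv=\psi_{r'}\psi_tv$ is within $\epsilon/3$ of $\psi_rv'$, and so within $2\epsilon/3$ of $\psi^b_rv'$. Thus $(Hu,Hv)$ is $\epsilon$-sheared.
\end{proof}

\section{Proof of Theorem \ref{thmSmooth}}\label{secSmooth}

We use the conjugation method of Anosov and Katok \cite{AK}, in the Baire category form of Fathi and Herman \cite{FH}. Lemma \ref{lemMinimal} is their minimality argument, which we include in order to cover our two settings. One conjugation shears all the pairs that are not close to a periodic orbit. The remaining pairs have a time difference defined only modulo the period, and we use a second conjugation to turn it into a real number.

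Call $w\in\R^2$ \emph{rational} if $w=p/P$, with $p\in\Z^2$ primitive and $P>0$. Then all orbits of $L^w$ have period $P$. They are the orbits of the circle $C_w=\{tw\}\subseteq\T^2$, which is the kernel of
$$\chi_w\colon\T^2\to\R/\Z,\qquad\chi_w(a)=\det(p,a).$$
The fields $H_*V_w$ with $H\in\G$ and $w$ rational are dense in $\A$. Fix $p'\in\Z^2$ with $\det(p,p')=1$, and put
$$w^{(n)}=\frac{np+p'}{nP}.$$
These vectors are rational, with period $nP$, and they converge to $w$. The circles $C_{w^{(n)}}$ converge to $\T^2$ in the Hausdorff metric, and
\begin{equation}\label{eqFarey}
\chi_w(tw^{(n)})=\frac t{nP}\pmod1.
\end{equation}
If $h\in\G$ commutes with $C_w$ then $h_*V_w=V_w$. Therefore
\begin{equation}\label{eqLimit}
(Hh)_*V_{w^{(n)}}\to H_*V_w\quad\text{in }\A.
\end{equation}

\begin{lem}\label{lemMinimal}
The fields with minimal flow are residual in $\A$.
\end{lem}

\begin{proof}
Let $U\subseteq M$ be open and non-empty. The fields all of whose forward orbits meet $U$ form an open set, and it suffices to show that it is dense. Given $H\in\G$ and a rational $w$, we will find $g\in\G$ commuting with $C_w$ such that $g(\T^2\cdot u)$ meets $H^{-1}U$ for every $u$. By compactness, all orbits of $(Hg)_*V_{w^{(n)}}$ then meet $U$ for large $n$, and \eqref{eqLimit} applies. If $\dim M=2$ we take the identity, so assume $\dim M\geq3$.

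In the analytic setting take
$$g(u)=u+\bigl(0,0,F(\chi_w(u_1,u_2))\bigr),$$
where $F\colon\R/\Z\to\R^{d-2}$ is a trigonometric polynomial whose graph is sufficiently dense in $\R/\Z\times\T^{d-2}$.

In the smooth setting let $Y=M/C_w$, of dimension $k\geq2$, with the volume $\nu$ induced by $\mu$. The circle $S=\T^2/C_w$ acts freely on $Y$. There are finitely many disjoint smooth compact $(k-1)$-discs in $Y$ whose union meets every $S$-orbit. To see this, cover $Y/S$ by closed balls of a small radius $\rho$ with $\rho$-separated centers. The number of balls meeting a given one is bounded independently of $\rho$. Over each ball take a rotated copy of one of finitely many fixed local sections. For small $\rho$, two such copies differ by an almost constant angle over their common domain. So the rotations can be chosen successively to make the images disjoint.

Near each disc take coordinates $(y,z)\in\R^{k-1}\times\R$ in which the disc is $\{|y|\leq1,\ z=0\}$ and $\nu=dy\,dz$. The field $(-y,(k-1)z)$ is divergence free and contracts the disc to its center. Its contraction with the volume form is exact near the disc. Cutting off a primitive, we obtain a divergence free field supported near the disc, with the same effect on it. The centers can be moved into any non-empty open set by a volume preserving isotopy \cite{Bo}. Hence there is a $\nu$-preserving isotopy that carries all the discs into the projection of $H^{-1}U$. Lift it to $M$ with a $C_w$-invariant connection. The final map of the lift commutes with $C_w$, preserves $\mu$, and is the required $g$.
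\end{proof}

\begin{lem}\label{lemSeparate}
Given a rational $w$ and $\eta>0$, there is a smooth $C_w$-invariant function $\theta\colon M\to\R$ such that
$$\Delta_{u,v}(a)=\theta(a\cdot v)-\theta(a\cdot u)$$
is non-constant on $\T^2$ whenever $\dist(v,C_w\cdot u)\geq\eta$. In the analytic setting $\theta$ can be taken to be a trigonometric polynomial.
\end{lem}

\begin{proof}
Write $\chi=\chi_w$, and consider the smooth functions $F\colon M\to\C$ with $F(a\cdot u)=e^{2\pi i\chi(a)}F(u)$. Such a function can be prescribed on one or two $\T^2$-orbits, by extending and averaging. So these functions separate $u$ from $v$ whenever $v\notin C_w\cdot u$. In the analytic setting, $e^{2\pi i\chi(u_1,u_2)}$ and its products with $e^{2\pi iu_j}$, $j\geq3$, already do so.

By compactness, finitely many of them, $F_1,\dots,F_l$, separate all pairs with $\dist(v,C_w\cdot u)\geq\eta$. Put
$$\theta=\operatorname{Re}\sum_{j=1}^l\bigl(F_j^{2j-1}+F_j^{2j}\bigr).$$
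Then $\Delta_{u,v}$ is a trigonometric polynomial in $\chi(a)$, to which the summands contribute distinct positive frequencies. If it is constant, then $F_j(u)$ and $F_j(v)$ have equal powers for two consecutive positive exponents, for every $j$. This forces $F_j(u)=F_j(v)$ for all $j$.
\end{proof}

\begin{lem}\label{lemShear}
Let $H\in\G$, let $w$ be rational, and let $\epsilon,\eta>0$. There is $h\in\G$, commuting with $C_w$ and preserving each $C_w$-orbit, such that for all large $n$ every pair $(Hu,Hv)$ with $\dist(v,C_w\cdot u)\geq\eta$ is $\epsilon$-sheared for the flow of $(Hh)_*V_{w^{(n)}}$.
\end{lem}

\begin{proof}
Choose $\ell>0$ such that $\dist(H(b\cdot u),Hu)<\epsilon/3$ for all $u\in M$ and all $b\in\R^2$ with $|b|\leq\ell$. Take $\theta$ from Lemma \ref{lemSeparate}. The function
$$(u,v)\mapsto\max\{\Delta_{u,v}(a+b)-\Delta_{u,v}(a):a\in\T^2,\ |b|\leq\ell\}$$
is continuous and positive on the compact set $K=\{\dist(v,C_w\cdot u)\geq\eta\}$. Multiplying $\theta$ by a constant, we may assume that it is at least $1$ on $K$.

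Define $h(u)=L^w_{\theta(u)}u$. It rotates each $C_w$-orbit, so it preserves $\mu$ and commutes with $C_w$. Its inverse is obtained from $-\theta$, and $h\in\G$ in both settings. As $C_w$ acts by isometries, $K$ is invariant under $h\times h$. So it suffices to treat the pairs $(Hhu,Hhv)$ with $(u,v)\in K$.

Fix such a pair and write $\Delta=\Delta_{u,v}$. For large $n$, uniformly in $(u,v)$, its forward orbit comes within $\epsilon/3$, in each coordinate, of every point of
$$\Lambda=\{(Hh(a\cdot u),Hh(a\cdot v)):a\in\T^2\}.$$
Replacing $a$ by $a-\theta(a\cdot u)w$, and using the invariance of $\theta$, we see that
\begin{equation}\label{eqLambda}
\bigl(H(a\cdot u),H(L^w_{\Delta(a)}(a\cdot v))\bigr)\in\Lambda\quad\text{for all }a\in\T^2.
\end{equation}

Take $a$ and $|b|\leq\ell$ with $\Delta(a+b)\geq\Delta(a)+1$, and let $(x',y')$ be the pair in \eqref{eqLambda} for this $a$. For each $r\in[0,1]$ there is $b_r$ on the segment from $0$ to $b$ with $\Delta(a+b_r)=\Delta(a)+r$. By the choice of $\ell$, the pair in \eqref{eqLambda} for $a+b_r$ is within $\epsilon/3$ of $(x',\psi_ry')$, where $\psi$ is the flow of $H_*V_w$. Finally, by \eqref{eqLimit}, the flow of $(Hh)_*V_{w^{(n)}}$ is within $\epsilon/3$ of $\psi$ on the time interval $[0,1]$ for large $n$.
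\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSmooth}]
By Lemmas \ref{lemOpen} and \ref{lemMinimal} and Proposition \ref{propCriterion}, it suffices to approximate a field $(H_0)_*V_{w_0}$, with $w_0$ rational, by fields of $\A$ whose flow has an $\epsilon$-clock.

Write $C_0=C_{w_0}$, and let $\|\cdot\|$ denote the distance to $0$ in $\R/\Z$. Since the action is free and $M$ is compact, there is $\eta_0>0$ such that
\begin{equation}\label{eqStrip}
\dist(a\cdot u,C_0\cdot u)\leq2\eta_0\ \Longrightarrow\ \|\chi_{w_0}(a)\|<1/6.
\end{equation}
Apply Lemma \ref{lemShear} to $H_0,w_0,\epsilon,\eta_0$, obtaining $h_0$. Put $H_1=H_0h_0$ and $w_1=w_0^{(n)}$ with $n$ large, and let $P_1$ be the period of $w_1$. The field $V_1=(H_1)_*V_{w_1}$ is as close as we wish to the initial one. Since $h_0$ preserves the $C_0$-orbits, all pairs of the compact set
$$K_0=\{(H_1u,H_1v):\dist(v,C_0\cdot u)\geq\eta_0\}$$
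are $\epsilon$-sheared for the flow of $V_1$.

Choose $0<\eta_1<\eta_0$ so small that
\begin{align*}
\dist(L^{w_1}_tu,u)\leq3\eta_1,\ |t|\leq P_1/2&\ \Longrightarrow\ |t|\leq\epsilon,\\
\dist(u,v)\leq\eta_1&\ \Longrightarrow\ \dist(H_1u,H_1v)<\epsilon,
\end{align*}
and define
$$Z=\{(H_1u,H_1v,t):|t|\leq P_1/6,\ \dist(L^{w_1}_tu,v)\leq\eta_1\}.$$
Condition (C1) is clear. As $L^{w_1}$ acts by isometries, the first implication gives (C2). The second gives (C3) for the flow of $V_1$.

Now apply Lemma \ref{lemShear} to $H_1,w_1,\epsilon,\eta_1$. We get $V_2\in\A$, arbitrarily close to $V_1$, for whose flow all pairs of
$$K_1=\{(H_1u,H_1v):\dist(v,C_{w_1}\cdot u)\geq\eta_1\}$$
are $\epsilon$-sheared. By Lemma \ref{lemOpen} we may assume that this flow also satisfies (C3), and that the pairs of $K_0$ are still $\epsilon$-sheared.

Let $(H_1u,H_1v)$ lie in the open complement of $K_0\cup K_1$. There is $t$ with $|t|\leq P_1/2$ and $\dist(L^{w_1}_tu,v)<\eta_1$. Then $\dist(L^{w_1}_tu,C_0\cdot u)<2\eta_0$. By \eqref{eqStrip} and \eqref{eqFarey} we have $|t|<P_1/6$, so $t$ is a reading of the pair. This proves (C4), and $Z$ is an $\epsilon$-clock for the flow of $V_2$.
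\end{proof}

\end{document}
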